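\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}

\begin{document}
\title[Correlations of any number of squares of the Riemann zeta]{Correlations of any number of squares of the Riemann zeta on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that the average of a product of $k$ shifted squares of the Riemann zeta satisfies the conjecture of Conrey, Farmer, Keating, Rubinstein and Snaith, with the conjectured error term $O(T^{1/2+\eps})$, for every $k$ and almost all shifts of size $T^A$, $A\ge1$. For $k\ge3$ the exponent $1/2$ is best possible in mean square. A power saving remains if the shifts are confined to a box of side $T^{1/3}$, or $T^{1/8+\eps}$ for the sixth moment, and also if one square is replaced by a fourth power. Finally, we compute the correlation of two fourth powers for almost all shifts and dilations.
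\end{abstract}
\maketitle

\section{Introduction}
Asymptotic formulae for $\int_0^T|\zeta(1/2+it)|^{2k}dt$ go back to Hardy and Littlewood when $k=1$ and to Ingham when $k=2$. For larger $k$, Keating and Snaith \cite{KS} predicted the leading term. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicted all the lower order terms, together with an error $O(T^{1/2+\eps})$. On the Riemann Hypothesis (RH), Harper \cite{Ha} proved an upper bound of the right order. Unconditionally, the best bound in the literature for the sixth moment is $O(T^{37/30+\eps})$, obtained recently by de Faveri and Pandey \cite{dFP}. Even the conjectural error term is disputed: Ivi\'c and Motohashi have suggested the exponent $3/4$ when $k=3$ (see the introduction of \cite{Ng}).

\subsection{Shifted averages}
For real shifts $\alpha=(\alpha_1,\dots,\alpha_k)$ put
\[
\mM_{2k}(T;\alpha)=\int_T^{2T}\prod_{j=1}^k|\zeta(1/2+it+i\alpha_j)|^2\,dt .
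\]
The recipe of \cite{CFKRS} gives an explicit density $Q_k(t;\alpha)$, recalled in Section \ref{sec:conj}, and suggests that
\begin{equation}\label{eq:conj}
\mM_{2k}(T;\alpha)=\int_T^{2T}Q_k(t;\alpha)\,dt+O(T^{1/2+\eps}).
\end{equation}
For $k=2$ and small shifts the main term was confirmed by Motohashi \cite{Mo}. Kovaleva \cite{Ko}, whose paper is our starting point, allowed the shifts to be large. For $\alpha=(0,\delta)$ she obtained the error term $O(T^{2/3+\eps}+T^{1/2+\eps}\delta^{1/3}+\delta^{1/2})$, and so an asymptotic formula for all $\delta\le T^{3/2-\eps}$. For $k\ge3$ there are upper bounds on RH due to Chandee \cite{Ch}, Ng, Shen and Wong \cite{NSW} and Curran \cite{Cu}, and Ng \cite{Ng} derived the sixth moment from a conjecture on ternary divisor sums. We know of no unconditional asymptotic formula for $k\ge3$ in the literature.

We prove \eqref{eq:conj}, including its error term, for every $k$ and almost all large shifts. For $T\le y\le 2T$ write
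\[
E(y;\alpha)=\int_T^y\Big(\prod_{j=1}^k|\zeta(1/2+it+i\alpha_j)|^2-Q_k(t;\alpha)\Big)dt .
\]
Fix $C\ge2$, as large as we like, and $0<\kappa<1/10$, as small as we like. A \emph{box of side $H$ at height $X$} is a product of intervals $[D_j,D_j+H]$ with
\[
T\le X\le T^C,\qquad 1\le H\le X,\qquad X\le T+D_j\le CX .
\]
The basic examples are $[0,T]^n$ and $[X,2X]^n$, for which $H=X$.

We always set $\alpha_1=\dots=\alpha_m=0$, where $m\in\{1,2\}$, and let $(\alpha_{m+1},\dots,\alpha_k)$ range over a box. We write $\EE$ for the average over the box. We call $\alpha$ \emph{separated} if $|\alpha_i-\alpha_j|\ge T^\kappa$ whenever $i<j$ and $j>m$. This fails only on a proportion $O(T^\kappa/H)$ of the box. By $\EE^*$ we mean the average with the indicator of separated $\alpha$ inserted.

\begin{thm}\label{thm:A}
Let $k\ge2$ and $m=1$. For any box of side $H\ge X^{2/3}$ at height $X$, uniformly for $T\le y\le2T$,
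\[
\EE^*|E(y;\alpha)|^2\ll T^{1+\eps}X/H .
\]
\end{thm}

\begin{cor}\label{cor:A}
Let $k\ge2$, $m=1$, $H=X$ and $0<\eps<1/2$. Then \eqref{eq:conj} holds outside a proportion $O(T^{-\eps})$ of the box. Outside such a set we also have
\[
\mM_{2k}(T;\alpha)\sim T\,\mA(i\alpha,-i\alpha)\prod_{i<j}|\zeta(1+i(\alpha_i-\alpha_j))|^2\prod_{j=1}^k\log(T+\alpha_j),
\]
where $\mA(i\alpha,-i\alpha)\asymp1$ is the Euler product in \eqref{eq:Z}.
\end{cor}

For $k=2$ this gives Kovaleva's formula with error $O(T^{1/2+\eps})$ for almost all $\delta$ of size $T^A$, for any $A\ge1$. For $k\ge3$ the exponent cannot be lowered in mean square.

\begin{thm}\label{thm:opt}
Let $k\ge3$ and $m=1$, and let $C$ be large in terms of $k$. There is a box of side $T$ at height $T$, consisting of separated points, for which
\[
\frac1T\int_T^{2T}\EE|E(y;\alpha)|^2dy\gg T^{1-\eps}.
\]
\end{thm}

Next we allow two of the shifts to coincide.

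\begin{thm}\label{thm:B}
Let $k\ge3$ and $m=2$. There is $\eta>0$ such that $\EE^*|E(2T;\alpha)|\ll T^{1-\eta}$ for any box of side $T$ at height $T$.
\end{thm}

In particular, the sixth moment
\[
\int_T^{2T}|\zeta(1/2+it)|^4\,|\zeta(1/2+it+i\delta)|^2\,dt
\]
has the conjectured main term, with a power saving, for almost all $\delta\le T$. Two fourth powers can be handled if we add a dilation. Let $p(t)=Q_2(t;0,0)$ be the density of the fourth moment, which is a quartic polynomial in $\log t$ up to $O(t^{-1+\eps})$.

\begin{thm}\label{thm:C}
Put
\[
E_8(\lambda,\delta)=\int_T^{2T}\Big(|\zeta(1/2+it)|^4\,|\zeta(1/2+i\lambda t+i\delta)|^4-p(t)p(\lambda t+\delta)\Big)dt .
\]
Then $T^{-1}\int_0^T\int_1^2|E_8(\lambda,\delta)|^2\,d\lambda\,d\delta\ll T^{2-1/38+\eps}$.
\end{thm}

Here the classical bound $T^{3/2+\eps}$ for the eighth moment just fails to give a saving, and we need the large value estimate of \cite{dFP}.

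\subsection{Moments of moments}
Averaging $\mM_{2k}(T;\alpha)$ over a box of side $c$ leads to the moments of moments
\[
\mM_{q,2}(T;c)=\int_T^{2T}\Big(\frac1{2c}\int_{-c}^c|\zeta(1/2+it+ix)|^2dx\Big)^qdt .
\]
For fixed $c$ these are the subject of a conjecture of Bailey and Keating \cite{BK}, and Kovaleva computed the case $q=2$. We show that the upper bound $\mM_{q,2}\ll T^{1+\eps}$, for some $q>k$, already implies the conjectured asymptotic formula at almost every point of every box of that size. This localises Corollary \ref{cor:A}.

\begin{thm}\label{thm:D}
Let $k\ge3$ and $m=1$. Put $\theta_3=1/8$ and $\theta_k=(k-2)/(3k)$ for $k\ge4$. If $\theta>\theta_k$, there is $\eta>0$ such that
\[
\EE^*|E(2T;\alpha)|\ll T^{1-\eta}
\]
for every box of side $H\ge T^\theta$ at height $T$. On the Lindel\"of hypothesis the same holds for every $\theta>0$.
\end{thm}

\begin{rmrk}
All of these results concern almost all shifts. We do not prove \eqref{eq:conj} for any prescribed tuple with $k\ge3$. Nor do we improve Kovaleva's exponents $2/3$ and $3/2$ for a prescribed shift.
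\end{rmrk}

\subsection{Outline of the paper}
Section \ref{sec:conj} collects known results. In Section \ref{sec:ground} we expand $|\zeta(1/2+it)|^2$ in the frequencies $(a/b)^{-it}$ and remove those with $ab$ large, one factor at a time. The point is that the numbers $\log(a/b)$ with $ab\le X$ are spaced $\gg1/X$ apart. The large sieve therefore loses nothing, either in $t$ or in the shift, and the other factors enter only through their $L^2$ norm.

What remains is a diagonal term, matched with the conjecture in Section \ref{sec:diag}, and an off-diagonal term, bounded in Sections \ref{sec:sq} and \ref{sec:four}. Section \ref{sec:mom} treats small boxes.

Separating major and minor frequencies to obtain results for almost all shifts is familiar from divisor correlations; see Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}. The twofold use of the large sieve is in the spirit of Bombieri and Iwaniec \cite{BI}.

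\subsection*{Notation}
We put $F(t)=|\zeta(1/2+it)|^2$, $t_j=t+\alpha_j$, $L=\log T$ and $\ell(x)=\log(x/2\pi)+2\gamma_0$, where $\gamma_0$ is Euler's constant. The letters $r,\rho$ denote positive rationals, and $h(a/b)=ab$ for coprime $a,b$. In sums, $x\sim R$ means $R<x\le2R$. A quantity is negligible if it is $O(T^{-A})$ for every $A$. The value of $\eps$ may change from line to line. Implied constants may depend on $k,C,\kappa,\eps$ and other fixed exponents.

\section{The general conjecture and known mean values}\label{sec:conj}

\subsection{General conjecture}
For $z,w\in\CC^n$ with positive real parts let
\begin{equation}\label{eq:Z}
Z_\rho(z,w)=\sum_{\rho a_1\cdots a_n=b_1\cdots b_n}\ \prod_{j}a_j^{-1/2-z_j}b_j^{-1/2-w_j}=\mA_\rho(z,w)\prod_{i,j}\zeta(1+z_i+w_j).
\end{equation}
We omit $\rho$ when it equals $1$. If all real parts are at least $-\sigma$, where $0<\sigma<1/4$, the Euler product $\mA_\rho$ converges absolutely. Its factor at a prime with $p^e\,\|\,h(\rho)$ is $O((e+1)^np^{-e(1/2-\sigma)})$, so
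\begin{equation}\label{eq:Arho}
\mA_\rho(z,w)\ll h(\rho)^{-1/2+2\sigma}.
\end{equation}

Let $U,V\subseteq\{1,\dots,n\}$ have equal size. Let $z'$ be $z$ with the entries $(z_i)_{i\in U}$ replaced by $(-w_j)_{j\in V}$, and let $w'$ be $w$ with $(w_j)_{j\in V}$ replaced by $(-z_i)_{i\in U}$. With $\zeta(s)=\chi(s)\zeta(1-s)$, the conjectured density for $\prod_j\zeta(1/2+z_j+it)\zeta(1/2+w_j-it)$ is
\begin{equation}\label{eq:Q}
\sum_{|U|=|V|}\ \prod_{i\in U}\chi(1/2+z_i+it)\prod_{j\in V}\chi(1/2+w_j-it)\,Z(z',w').
\end{equation}
The poles of the terms $Z(z',w')$ cancel in the sum (see \cite{CFKRS} and \cite[\S2]{Ko}). We define $Q_k(t;\alpha)$ to be the value of \eqref{eq:Q} at $z=i\alpha$, $w=-i\alpha$, with $n=k$.

We also need the twisted density for $F^m$. Let $\langle\cdot\rangle$ be the mean over the torus
\begin{equation}\label{eq:torus}
|z_i|=3^i/L,\qquad |w_i|=3^{m+i}/L\qquad(1\le i\le m).
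\end{equation}
On it every $z_i'+w_j'$ has size $\asymp1/L$. Writing $z_U=\sum_{i\in U}z_i$, and similarly $w_V$, put
\begin{equation}\label{eq:B}
B_m(t,\rho)=\Big\langle\sum_{\substack{U,V\subseteq\{1,\dots,m\}\\|U|=|V|}}(t/2\pi)^{-z_U-w_V}Z_\rho(z',w')\Big\rangle .
\end{equation}
For $m=1$ we have $Z_{a/b}(z,w)=b^{-1/2-z}a^{-1/2-w}\zeta(1+z+w)$. Hence
\[
B_1(t,\rho)=h(\rho)^{-1/2}\ell(t/h(\rho)).
\]

\subsection{Known mean values}
Iwaniec \cite{Iw} proved that for $V,H\ge1$ and $\sigma=1/2$,
\begin{equation}\label{eq:Iw}
\int_V^{V+H}|\zeta(\sigma+it)|^4dt\ll(H+V^{2/3})(V+H)^\eps .
\end{equation}
This extends to $1/2+\eps\le\sigma\le1$, since Cauchy's formula gives $|\zeta(\sigma+it)|^4\ll1+\int F(t+x)^2e^{-x^2}dx$. For $E_2(y)=\int_1^y(F^2-p)$, Ivi\'c and Motohashi \cite{IM1,IM2} showed that
\begin{equation}\label{eq:E2}
E_2(T)\ll T^{2/3+\eps},\qquad\int_1^TE_2(y)^2dy\ll T^{2+\eps}.
\end{equation}

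\begin{thm}[Hughes and Young \cite{HY}]\label{thm:HY}
Let $W\ge0$ be supported on $[T/2,4T]$ with $W^{(j)}\ll_jT_0^{-j}$, where $T^{1/2+\eps}\le T_0\le T$. If $h(\rho)\le T^{2/11-\eps}$, then
\[
\int W(t)\big(F(t)^2\rho^{-it}-B_2(t,\rho)\big)dt\ll T^{3/4+\eps}h(\rho)^{7/8}(T/T_0)^{9/4}.
\]
\end{thm}

Their theorem is stated with shifts of size $O(1/L)$. The form above follows by averaging it over \eqref{eq:torus}.

Let $N(T,V)$ be the largest size of a $1$-spaced set of $t\in[T,2T]$ with $|\zeta(1/2+it)|\ge V$. The fourth moment and the twelfth moment \cite{HB} give $N(T,V)\ll T^\eps\min(TV^{-4},T^2V^{-12})$. By \cite[Theorem 1.3]{dFP},
\[
N(T,V)\ll T^{24/17+\eps}V^{-128/17}\qquad(T^{7/60}\le V\le T^{5/38}).
\]
Together these give $V^8N(T,V)\ll T^{28/19+\eps}$ for all $V\ge1$, so
\begin{equation}\label{eq:eighth}
\int_T^{2T}F(t)^4dt\ll T^{28/19+\eps}.
\end{equation}

\begin{thm}[Heath-Brown \cite{HB}; see {\cite[Theorem 7.2]{Iv}}]\label{thm:HB}
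Let $T^{1/9}\le G\le T^{2/5}$ and $t\asymp T$. Then
\[
\frac1G\int_{t-G}^{t+G}F\ll L+\sum_K(TK)^{-1/4}\Big(|S_K(K,t)|+\frac1K\int_0^K|S_K(x,t)|\,dx\Big),
\]
where $K\le T^{1+\eps}G^{-2}$ runs over powers of $2$, and
\[
S_K(x,t)=\sum_{K\le n\le K+x}(-1)^nd(n)e^{if(t,n)},\qquad f(t,n)=2t\operatorname{arsinh}\sqrt{\frac{\pi n}{2t}}+\sqrt{2\pi nt+\pi^2n^2}.
\]
\end{thm}

We note that $\partial_tf=2\operatorname{arsinh}\sqrt{\pi n/2t}$. From \cite[Chapter 7]{Iv} we also take
\begin{equation}\label{eq:third}
\int_t^{t+T^{1/3}}F\ll T^{1/3+\eps}\qquad(t\asymp T).
\end{equation}

\subsection{Technical lemmas}
Distinct positive integers $x,y$ satisfy $|\log(x/y)|\ge1/(2\sqrt{xy})$. Hence
\begin{equation}\label{eq:space}
|\log r-\log r'|\ge\frac1{2\sqrt{h(r)h(r')}}\qquad(r\ne r').
\end{equation}
The mean value theorem of Montgomery and Vaughan \cite{MV} and its dual therefore take the following form.

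\begin{lem}[Large sieve]\label{lem:LS}
For any interval $I$ and $R\ge1$,
\begin{align*}
\int_I\Big|\sum_{h(r)\le R}x_rr^{-it}\Big|^2dt&\ll(|I|+R)\sum_r|x_r|^2,\\
\sum_{h(r)\le R}\Big|\int_Iw(t)r^{-it}dt\Big|^2&\ll(|I|+R)\|w\|_2^2 .
\end{align*}
\end{lem}

By iteration, both inequalities extend to products of intervals. We will also use that, for fixed $\sigma>1/2$ and $n$,
\begin{equation}\label{eq:count}
\sum_{r_1\cdots r_n=\rho}\ \prod_jh(r_j)^{-\sigma}\ll h(\rho)^{-\sigma+\eps}.
\end{equation}
Indeed, if $\rho=a/b$ in lowest terms, the numerators of the $r_j$ multiply to $ag$ and the denominators to $bg$, for some integer $g$. So the sum is at most $\sum_gd_n(ag)d_n(bg)(abg^2)^{-\sigma}$.

The last lemma consists of standard consequences of van der Corput's derivative tests \cite[Chapters 4 and 5]{Ti}.

\begin{lem}\label{lem:vdc}
For each $\nu>0$ there is $c>0$ such that $\sum_{n\sim N}n^{i\tau}\ll NT^{-c}$ whenever $N\ge T^\nu$ and $T^{1/5}\le|\tau|\le T$. The Lindel\"of function of $\zeta$ satisfies $\mu(1-\sigma)=o(\sigma)$ as $\sigma\to0^+$.
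\end{lem}

\section{Groundwork}\label{sec:ground}

\subsection{Approximate functional equation}
We use the usual expansion of $F$ (compare \cite{LR}), with its terms grouped by frequency.

\begin{lem}\label{lem:AFE}
For $t\ge2$ and any $A>0$,
\[
F(t)=\sum_rh(r)^{-1/2}\,v(t,h(r))\,r^{-it}+O(t^{-A}).
\]
Here $v$ is real, $t^j\partial_t^jv(t,h)\ll_{j,A}t^\eps(1+h/t)^{-A}$, and $v(t,h)=\ell(t/h)+O(1/t)$ for $h\le t^{1-\eps}$.
\end{lem}

\begin{proof}
Put
\[
g(u,t)=\pi^{-u}\,\frac{\Gamma(\frac14+\frac{u+it}2)\Gamma(\frac14+\frac{u-it}2)}{|\Gamma(\frac14+\frac{it}2)|^2}.
\]
The function $g(u,t)\zeta(1/2+u+it)\zeta(1/2+u-it)$ is even in $u$. Integrate it against $e^{u^2}/u$ on $\re u=1$ and move the line to $\re u=-1$. The poles with $\im u=\pm t$ contribute $O(t^{-A})$. On $\re u=1$ the product of zetas equals $\zeta(1+2u)\sum_rh(r)^{-1/2-u}r^{-it}$. This gives the expansion with
\[
v(t,h)=\frac1{\pi i}\int_{(1)}g(u,t)h^{-u}\zeta(1+2u)e^{u^2}\frac{du}u .
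\]
The derivative bounds follow from Stirling's formula on the lines $\re u=\eps$ and $\re u=A$. If $h\le t^{1-\eps}$, we move the line far to the left instead. The pole at $0$ contributes $\partial_ug(0,t)-\log h+2\gamma_0=\ell(t/h)+O(1/t)$.
\end{proof}

\subsection{Removing the large frequencies}
Fix a smooth function $0\le\omega\le1$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and supported on $[0,2]$. For $1\le Y\le H$ put
\[
F_Y(t)=\sum_rh(r)^{-1/2}\,\ell(t/h(r))\,\omega(h(r)/Y)\,r^{-it},\qquad G_Y=F-F_Y .
\]
Since $\ell(t/h)=\ell(t)-\log h$, Lemma \ref{lem:LS} gives
\begin{equation}\label{eq:FY}
\EE|F_Y(t_j)|^2\ll T^\eps\qquad(T\le t\le2T,\ j>m).
\end{equation}
The next proposition shows that most translates of $G_Y$ are nearly orthogonal to any given function.

\begin{prop}\label{prop:tail}
Let $[D,D+H]$ be a side of the box, let $w\in L^2[T,2T]$, and put
\[
\mathcal V=\frac1H\int_D^{D+H}\Big|\int w(t)G_Y(t+\beta)\,dt\Big|^2d\beta .
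\]
\begin{enumerate}
\item[(i)] If $Y=H$, then $\mathcal V\ll T^\eps(X/H)\|w\|_2^2$.
\item[(ii)] If $X=H=T$ and $Y=T^\nu$ with $\nu>0$, then $\mathcal V\ll T^{-c}\|w\|_1^2+T^{1/4}\|w\|_2^2$ for some $c=c(\nu)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $x=t+\beta\in[X,(C+2)X]$. By Lemma \ref{lem:AFE},
\[
G_Y(x)=\sum_{YT^{-\eps}<h(r)\le XT^\eps}h(r)^{-1/2}b_r(x)r^{-ix}+O(X^{-1/2+\eps}),\qquad b_r^{(j)}(x)\ll T^\eps X^{-j}.
\]
The error term contributes $\ll X^{-1+\eps}\|w\|_1^2\ll T^\eps\|w\|_2^2$ to $\mathcal V$.

After multiplying by a smooth cutoff, Fourier inversion gives $b_r(x)=\int\tilde b_r(\xi)e^{i\xi x/X}d\xi$ on our range, with $\tilde b_r(\xi)\ll T^\eps(1+\xi^2)^{-1}$. Split the sum over $r$ dyadically, and apply Minkowski's inequality in $\xi$ and the large sieve in $\beta$. The sum then contributes
\begin{equation}\label{eq:tail}
\ll T^\eps\sup_{\xi,R}\Big(\frac1R+\frac1H\Big)\sum_{h(r)\sim R}\Big|\int w(t)e^{i\xi t/X}r^{-it}dt\Big|^2,
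\end{equation}
where $YT^{-\eps}\le R\le XT^\eps$.

In case (i) we have $1/R+1/H\ll T^\eps/H$. By the dual large sieve, the sum over $r$ is $\ll(T+R)\|w\|_2^2\ll T^\eps X\|w\|_2^2$.

In case (ii) we have $1/R+1/H\ll T^\eps/R$. Cover the fractions $r=a/b$ by $O(L)$ ranges $a\sim N_1$, $b\sim N_2$ with $N_1N_2\asymp R$. Drop the coprimality condition by positivity and open the square. With $N=\max(N_1,N_2)\ge T^{\nu/3}$, each range contributes to \eqref{eq:tail}
\[
\ll T^\eps\iint|w(t)w(t')|\,\Big|\frac1N\sum_{n\sim N}n^{i(t-t')}\Big|\,dt\,dt'.
\]
The part with $|t-t'|\le T^{1/5}$ is $\ll T^{1/5+\eps}\|w\|_2^2$. Lemma \ref{lem:vdc} bounds the rest.
\end{proof}

We can now split the error. Write $\rr=(r_{m+1},\dots,r_k)$, and let $\rho=\prod_{j>m}r_j$ in any sum over $\rr$. Define
\begin{align*}
D(t)&=\sum_\rr B_m(t,\rho)\prod_{j>m}h(r_j)^{-1/2}\,\ell(t_j/h(r_j))\,\omega(h(r_j)/Y)\,r_j^{-i\alpha_j},\\
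OD&=\int_T^y\Big(F(t)^m\prod_{j>m}F_Y(t_j)-D(t)\Big)dt,\\
w_j(t)&=\mathbf 1_{[T,y]}(t)\,F(t)^m\prod_{m<i<j}F(t_i)\prod_{i>j}F_Y(t_i).
\end{align*}
Replacing the factors $F(t_j)$ by $F_Y(t_j)$ one at a time, we find
\begin{equation}\label{eq:split}
E(y;\alpha)=\sum_{j>m}\int w_j(t)G_Y(t_j)\,dt+OD+\int_T^y\big(D(t)-Q_k(t;\alpha)\big)dt .
\end{equation}
The function $w_j$ does not depend on $\alpha_j$, so Proposition \ref{prop:tail} applies to it.

\section{Diagonal term}\label{sec:diag}
In this section we bound the last term of \eqref{eq:split}. Throughout, $\alpha$ is separated.

\subsection{The oscillating part of the conjecture}
In \eqref{eq:Q} take the first $m$ pairs of variables on the torus \eqref{eq:torus}. For $j>m$ take
\[
z_j=u_j+i\alpha_j,\qquad w_j=u_j-i\alpha_j,\qquad|u_j|=1/L .
\]
Then $Q_k(t;\alpha)$ is the mean of \eqref{eq:Q} over all these circles. On them each $\chi$ is $O(1)$ and each $Z(z',w')$ is $O(L^{k^2})$. Call $(U,V)$ \emph{balanced} if $U$ and $V$ contain the same indices $j>m$. Let $Q^1(t)$ be the contribution of the unbalanced pairs.

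\begin{lem}\label{lem:osc}
We have $\EE^*|\int_T^yQ^1(t)\,dt|^2\ll T^{1+\eps}X/H$.
\end{lem}

\begin{proof}
Fix a point on the circles and an unbalanced pair. Choose $J>m$ lying in exactly one of $U$ and $V$. Apart from the factor $Z\ll T^\eps$, the integral has the form $\int w(t)\psi(t+\alpha_J)dt$. Here $w$ is bounded, supported on $[T,2T]$ and independent of $\alpha_J$, and $\psi(x)$ is $\chi(1/2+u_J\pm ix)$ restricted to $[X,(C+2)X]$. Stirling's formula gives
\begin{equation}\label{eq:chi}
\chi(1/2+u\pm ix)=e^{\pm i\pi/4}(x/2\pi)^{-u}e^{\mp ix\log(x/2\pi e)}(1+O(1/x)).
\end{equation}
So $\|\hat\psi\|_\infty\ll X^{1/2}$ by the second derivative test. By Plancherel's theorem, the mean square over $\alpha_J$ is $\ll XT/H$.
\end{proof}

\subsection{The balanced part}
For $z,w\in\CC^m$ and $s=(s_j)_{j>m}$ define
\begin{equation}\label{eq:Zstar}
\begin{aligned}
Z^*(z,w;s)&=\frac{Z\big((z,(s_j+i\alpha_j)_{j>m}),(w,(s_j-i\alpha_j)_{j>m})\big)}{\prod_{j>m}\zeta(1+2s_j)}\\
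&=\sum_\rr Z_\rho(z,w)\prod_{j>m}h(r_j)^{-1/2-s_j}r_j^{-i\alpha_j}.
\end{aligned}
\end{equation}
When all real parts are positive, the second equality follows by extracting the greatest common divisor of $a_j$ and $b_j$ in \eqref{eq:Z}. By \eqref{eq:Arho}, \eqref{eq:count} and analytic continuation, it still holds for $z,w\ll1/L$ away from the poles, provided the $\re s_j$ exceed a fixed positive number.

Let $Z_Y^*$ be the same series with the weights $\omega(h(r_j)/Y)$ inserted. For a function $\Phi(z,w;s)$ put
\[
\mL_t\Phi=\Big\langle\sum_{\substack{U,V\subseteq\{1,\dots,m\}\\|U|=|V|}}(t/2\pi)^{-z_U-w_V}\prod_{j>m}\big(\partial_{s_j}+\ell(t_j)\big)\Phi(z',w';s)\Big|_{s=0}\Big\rangle .
\]
Then $D(t)=\mL_tZ_Y^*$ by \eqref{eq:B}.

In \eqref{eq:Q}, adding an index $j>m$ to both $U$ and $V$ changes $u_j$ to $-u_j$ in $Z$. By \eqref{eq:chi} it also introduces the factor $(t_j/2\pi)^{-2u_j}(1+O(1/T))$. For $\Psi$ holomorphic near $0$ we have
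\begin{equation}\label{eq:pair}
\lim_{u\to0}\Big(\zeta(1+2u)\Psi(u)+(x/2\pi)^{-2u}\zeta(1-2u)\Psi(-u)\Big)=\Psi'(0)+\ell(x)\Psi(0).
\end{equation}
Applying this in each $u_j$, we obtain
\begin{equation}\label{eq:Q01}
Q_k(t;\alpha)=Q^0(t)+Q^1(t)+O(T^{-1+\eps}),\qquad Q^0(t):=\mL_tZ^* .
\end{equation}

It remains to compare $Z_Y^*$ with $Z^*$. Write $z_j=s_j+i\alpha_j$ and $w_j=s_j-i\alpha_j$ for $j>m$. Then $Z^*=\mA\prod'\zeta(1+z_i+w_j)$, where the dash omits the pairs $i=j>m$. To save a full square root we must move one $s_j$ almost to $\re s_j=-1/2$.

\begin{lem}\label{lem:euler}
Let $0<\sigma_1\le1/2$ and $J>m$. The factor $\mA$ of $Z^*(z,w;s)$ is holomorphic and bounded in the region where $\re s_J\ge\sigma_1-1/2$ and all the other variables have real part at least $-\sigma_1/10$.
\end{lem}

\begin{proof}
The factor of $Z^*$ at $p$ is the constant term in $x$ of
\[
\prod_{i\le m}(1-p^{-1/2-z_i}x)^{-1}(1-p^{-1/2-w_i}x^{-1})^{-1}\prod_{j>m}\sum_{n\in\mathbb Z}p^{-|n|(1/2+s_j)-in\alpha_j}x^n .
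\]
Consider a monomial that takes the $n$-th term from the factor $j=J$, and takes terms from the other factors whose exponents have absolute values summing to $d$. It can contribute only if $d\ge|n|$ and $d\equiv n\pmod2$. Its size is at most $p^{-|n|\sigma_1-d(1/2-\sigma_1/10)}$, and there are $O((d+1)^{2k})$ such monomials for each $d$.

Those with $(|n|,d)=(0,0),(0,2),(1,1)$ sum to $1+\sum'p^{-1-z_i-w_j}$, and the others sum to $O(p^{-1-\sigma_1})$. Each $p^{-1-z_i-w_j}$ in the dashed sum is $O(p^{-1/2-\sigma_1/2})$. Hence the factor of $\mA$ at $p$ is $1+O(p^{-1-\sigma_1})$.
\end{proof}

\begin{prop}[Diagonal term]\label{prop:diag}
Let $T\le t\le2T$.
\begin{enumerate}
\item[(i)] If $Y\ge T^\nu$ with $\nu>0$, then $D(t)-Q^0(t)\ll T^{-c}$ for all separated $\alpha$, where $c=c(\nu,k,C)>0$.
\item[(ii)] If $m=1$ and $Y=H\ge X^{2/3}$, then $\EE^*|D(t)-Q^0(t)|^2\ll T^\eps/H$.
\end{enumerate}
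\end{prop}

\begin{proof}
We have $D-Q^0=\mL_t(Z_Y^*-Z^*)$. By Cauchy's formula and Minkowski's inequality, it suffices to bound $Z_Y^*-Z^*$ at a fixed point $(z',w';s)$, with $(z,w)$ on the torus and $|s_j|=1/L$.

Fix $0<\sigma<1/2$, and let $\sigma_0>0$ be small in terms of $\eps$ and $1/2-\sigma$. The Mellin transform $\tilde\omega$ decays rapidly in vertical strips, and its only pole is a simple one at $0$ with residue $1$. By \eqref{eq:Zstar},
\[
Z_Y^*(z',w';s)=\frac1{(2\pi i)^{k-m}}\int_{(\sigma_0)}\cdots\int_{(\sigma_0)}Z^*(z',w';s+v)\prod_{j>m}\tilde\omega(v_j)Y^{v_j}dv_j .
\]
With negligible error we restrict to $|\im v_j|\le T^\kappa/10$. Since $\alpha$ is separated, no zeta factor involving $v$ has a pole there.

Move $v_{m+1}$ to $\re v_{m+1}=-\sigma$, which Lemma \ref{lem:euler} permits. In the residue at $0$ move $v_{m+2}$, and so on. The last residue is $Z^*(z',w';s)$, and the horizontal segments are negligible. On the line $\re v_J=-\sigma$, the zeta factors not involving $v_J$ are $O(T^\eps)$. So that line contributes at most $T^\eps Y^{-\sigma}$ times an integral, against a measure of bounded mass independent of $\alpha$, of products
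\begin{equation}\label{eq:prod}
\prod_{j\ne J}\big|\zeta(a_j+i(\alpha_J-\alpha_j))\,\zeta(b_j-i(\alpha_J-\alpha_j))\big| .
\end{equation}
Here $a_j,b_j$ do not depend on $\alpha$. Their real parts lie within $O(1/L)$ of $[1-\sigma,1-\sigma+\sigma_0]$, and their imaginary parts have size at most $T^\kappa/2$.

For (i), the product \eqref{eq:prod} is $\ll T^{2kC\mu(1-2\sigma)+\eps}$. By Lemma \ref{lem:vdc} this is $\ll T^{\nu\sigma/2}$ if $\sigma$ is small enough.

For (ii), take $\sigma=1/2-\eps$ and square \eqref{eq:prod}. Average first over each $\alpha_j$ with $j\ne1,J$, and then over $\alpha_J$. Each step involves only one pair of zeta factors. By the Cauchy--Schwarz inequality and \eqref{eq:Iw}, each step contributes $O(T^\eps)$.
\end{proof}

\section{Off-diagonal term for squares}\label{sec:sq}

\subsection{The upper bound}
Put
\[
\Delta(\rho,y)=\int_T^y\big(F(t)^m\rho^{-it}-B_m(t,\rho)\big)dt .
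\]
In $OD$ expand each $\ell(t_j/h(r_j))$ as $\ell(t_j)-\log h(r_j)$, and remove the factors $\ell(t_j)$ by partial integration. For either value of $m$, this bounds $|OD|$ by $O(L^k)$ times a sum of $2^{k-m}$ expressions
\begin{equation}\label{eq:Sigma}
|\Sigma(y)|+\frac1T\int_T^{2T}|\Sigma(x)|\,dx,\qquad\Sigma(x)=\sum_{h(r_j)\le2Y}c(\rr)\,\Delta(\rho,x)\prod_{j>m}r_j^{-i\alpha_j}.
\end{equation}
The coefficients satisfy $c(\rr)\ll L^k\prod_jh(r_j)^{-1/2}$ and do not depend on $\alpha$.

\begin{lem}\label{lem:twist}
Let $m=1$. For fixed $A$ and $T\le y\le2T$,
\[
\sum_{h(\rho)\le T^A}\frac{|\Delta(\rho,y)|^2}{h(\rho)}\ll T^{1+\eps}.
\]
\end{lem}

\begin{proof}
First let $h(\rho)\le T^{1-\eps}$, and insert Lemma \ref{lem:AFE}. The term $r=1/\rho$ cancels $B_1(t,\rho)$ up to $O(1/T)$. Terms with $h(r)>T^{1+\eps}$ are negligible. By partial integration, every other term contributes $\ll T^\eps h(r)^{-1/2}/|\log r\rho|$. From \eqref{eq:space},
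\[
\sum_{h(r)\sim R,\ r\ne1/\rho}\frac1{|\log r\rho|}\ll\sqrt{Rh(\rho)}+RL .
\]
Thus $\Delta(\rho,y)\ll T^{1/2+\eps}$. This suffices, since $\sum_{h(\rho)\le T}1/h(\rho)\ll L^2$.

For $h(\rho)\sim R\ge T^{1-\eps}$ we bound the two parts of $\Delta$ separately. The large sieve and the fourth moment show that this range contributes
\[
\ll R^{-1}\big((T+R)T^{1+\eps}+T^{2+\eps}\big)\ll T^{1+\eps}.\qedhere
\]
\end{proof}

\begin{prop}[Off-diagonal term]\label{prop:OD}
If $m=1$ and $Y\le H$, then $\EE|OD|^2\ll T^{1+\eps}$.
\end{prop}

\begin{proof}
Apply the large sieve in each of $\alpha_2,\dots,\alpha_k$, then \eqref{eq:count}, and then Lemma \ref{lem:twist}:
\[
\EE|\Sigma(x)|^2\ll\sum_\rr|c(\rr)\Delta(\rho,x)|^2\ll T^\eps\sum_{h(\rho)\le(2Y)^k}\frac{|\Delta(\rho,x)|^2}{h(\rho)}\ll T^{1+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $Y=H$ in \eqref{eq:split}. The shifts vary independently, so \eqref{eq:Iw} and \eqref{eq:FY} give
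\[
\EE\|w_j\|_2^2\le\int_T^{2T}F(t)^2\prod_{1<i<j}\EE F(t_i)^2\prod_{i>j}\EE|F_Y(t_i)|^2\,dt\ll T^{1+\eps}.
\]
By Proposition \ref{prop:tail}(i), the first sum in \eqref{eq:split} has mean square $\ll T^{1+\eps}X/H$. Proposition \ref{prop:OD} bounds the second term. By \eqref{eq:Q01}, Lemma \ref{lem:osc} and Proposition \ref{prop:diag}(ii), the third term has $\EE^*$-mean square $\ll T^{1+\eps}X/H+T^{2+\eps}/H$. Since $T\le X$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
Chebyshev's inequality gives \eqref{eq:conj}. By Lemma \ref{lem:osc} we may also replace $Q_k$ by $Q^0$. Applying \eqref{eq:pair} to the index $1$ as well, we get $Q^0(t)=\prod_{j=1}^k(\partial_{s_j}+\ell(t_j))\Psi(s)|_{s=0}$, where
\[
\Psi(s)=\mA(s+i\alpha,s-i\alpha)\prod_{i\ne j}\zeta(1+s_i+s_j+i(\alpha_i-\alpha_j)).
\]
At $s=0$, each Euler factor of $\mA$ is positive, bounded below in terms of $p$ and $k$, and equal to $1+O(p^{-2})$. Hence $\mA(i\alpha,-i\alpha)\asymp1$, and its derivatives are bounded. By the Vinogradov--Korobov estimates, the $n$-th derivative of $\log\zeta$ at $1+i(\alpha_i-\alpha_j)$ is $o(L^n)$ for $n\ge1$. Therefore $Q^0(t)\sim\Psi(0)\prod_j\log t_j$.
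\end{proof}

\subsection{The lower bound}
For $k\ge3$ there are many frequencies $r_1r_2r_3$ close to $1$ in which every $r_j$ has $h(r_j)$ much smaller than $T$. We isolate these one by one.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $K_1=1$ and $K_j=2\prod_{i<j}3K_i$. Take $D_j=(K_j-1)T$, so that $K_j\le t_j/T\le3K_j$.

\emph{Choice of frequencies.} Let $N=T^{2/5}$, and let $P$ be the number of primes in $(N,2N]$. For sextuples of such primes put $r_j=a_j/b_j$, $j\le3$. By the Cauchy--Schwarz inequality, $\gg P^6T^{2\eps-1}$ sextuples have $|\log r_1r_2r_3|\le T^{2\eps-1}$. By unique factorisation, and because $N^3\ge T$, only $O(N^6T^{\eps-1})$ have $|\log r_1r_2r_3|\le T^{\eps-1}$.

Hence there are $\tau$ with $T^{\eps-1}\le|\tau|\le T^{2\eps-1}$ and a set $\mathcal S$ of $\gg P^6/T$ sextuples with
\[
|\log r_1r_2r_3-\tau|\le1/T .
\]
In $\mathcal S$ we have $a_j\ne b_j$ for each $j$, since otherwise the logarithm would be $0$ or $\gg N^{-2}$ in size. By \eqref{eq:space}, an element of $\mathcal S$ is determined by $(r_2,r_3)$. Put $r_j=1$ for $j>3$.

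\emph{A weighted moment.} Fix a smooth $\phi\ge0$ supported on $[0,1]$ with integral $1$. Let
\[
W(t)=\phi(t/T-1)e^{i\tau t},\qquad I(\alpha)=\int W(t)\prod_jF(t_j)\,dt .
\]
For an element of $\mathcal S$ consider
\[
\hat I=\EE\Big[I(\alpha)\prod_{j\ge2}\phi\Big(\frac{\alpha_j-D_j}T\Big)r_j^{i\alpha_j}\Big],
\]
and expand every $F$ by Lemma \ref{lem:AFE}. If $r\ne r_j$ and $h(r)\le T^{1+\eps}$, then $|\log(r/r_j)|\gg T^{-9/10-\eps}$. Repeated partial integration in $\alpha_j$ therefore leaves only the frequency $r_j$ in $F(t_j)$, for each $j\ge2$. The same argument in $t$ then leaves only $r_1$ in $F(t)$.

In the remaining integral the weights $v$ exceed $1$, and the phase $t(\tau-\log r_1r_2r_3)$ varies by at most $1$. So $|\hat I|\gg TN^{-3}$. The dual large sieve now gives
\[
\EE|I|^2\gg\sum_{\mathcal S}|\hat I|^2\gg TL^{-6}.
\]

\emph{The conjectured main term.} The integral $\int WQ^0$ is negligible by partial integration, because $|\tau|\ge T^{\eps-1}$. By \eqref{eq:chi}, a term of $Q^1$ has a phase with derivative $\log(\prod_{V}t_j/\prod_Ut_j)$. By our choice of the $K_j$, this has size at least $\log2$. One partial integration gives $\int WQ^1\ll T^\eps$. Therefore
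\[
I(\alpha)=-\int W'(y)E(y;\alpha)\,dy+O(T^\eps).
\]
Since $W'\ll T^{2\eps-1}$, the theorem follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Off-diagonal term for fourth powers}\label{sec:four}

\subsection{One fourth power}
When $m=2$ we have no sharp bound for $\|w_j\|_2$, but we do have one for $\|w_j\|_1$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $Y=T^{1/(50k)}$ in \eqref{eq:split}. Independence of the shifts, \eqref{eq:FY} and the classical moment bounds give
\[
\EE\|w_j\|_1\ll T^{1+\eps},\qquad\EE\|w_j\|_2^2\ll T^{3/2+\eps}.
\]
By Proposition \ref{prop:tail}(ii), the first sum in \eqref{eq:split} has mean absolute value $\ll T^{1-c/2+\eps}+T^{7/8+\eps}$.

In \eqref{eq:Sigma} we have $h(\rho)\le T^{1/20}$. Smooth the indicator of $[T,x]$ at scale $T_0=T^{19/20}$, which costs $O(T_0T^\eps)$ by \eqref{eq:Iw}. Theorem \ref{thm:HY} then gives $\Delta(\rho,x)\ll T^{19/20+\eps}$. As $\sum_\rr|c(\rr)|\ll T^\eps Y^{k/2}$, we get $OD\ll T^{24/25+\eps}$ for every $\alpha$.

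The last term of \eqref{eq:split} is bounded by \eqref{eq:Q01}, Lemma \ref{lem:osc} and Proposition \ref{prop:diag}(i).
\end{proof}

\subsection{Two fourth powers}
We average over $\lambda$ on the Fourier side, as in Kaufman's proof of the projection theorem \cite{Ka}. We use $\hat u(\xi)=\int u(t)e^{-2\pi i\xi t}dt$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $f=F^2\mathbf 1_{[T,2T]}$ and $g=(F^2-p)\mathbf 1_{[T,5T]}$. By \eqref{eq:E2} and partial integration,
\[
E_8(\lambda,\delta)=\int f(t)g(\lambda t+\delta)\,dt+O(T^{2/3+\eps}).
\]
By Plancherel's theorem in $\delta$, it is enough to prove that
\begin{equation}\label{eq:goal}
\int|\hat g(\xi)|^2\,\Phi(\xi)\,d\xi\ll T^{3-1/38+\eps},\qquad\Phi(\xi)=\int_1^2|\hat f(\lambda\xi)|^2d\lambda .
\end{equation}

Put $S(\Xi)=\int_{|\xi|\le\Xi}(|\hat f|^2+|\hat g|^2)$. We claim that for $\Xi\ge T^{-1/2}$,
\begin{equation}\label{eq:S}
S(\Xi)\ll T^\eps\min(T^{28/19},\,T^{3/2}\Xi).
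\end{equation}
The first bound is \eqref{eq:eighth}. For the second, let $u\in\{f,g\}$ and majorise the cutoff by a Fej\'er kernel. This gives
\[
\int_{|\xi|\le\Xi}|\hat u|^2\ll\Xi\iint_{|t-t'|\le1/\Xi}|u(t)u(t')|\,dt\,dt'\le\frac{\Xi}{\sqrt T}\int\Big(\int_x^{x+2\sqrt T}|u|\Big)^2dx .
\]
The inner integral is $\ll T^{1/2+\eps}+|E_2(x)|+|E_2(x+2\sqrt T)|$, and it vanishes unless $x\asymp T$. So \eqref{eq:E2} proves the claim.

We have $\Phi(\xi)\le S(2|\xi|)/|\xi|$. Hence, for $\Xi\ge T^{-1/2}$, the range $\Xi<|\xi|\le2\Xi$ contributes to \eqref{eq:goal} at most
\[
S(4\Xi)^2/\Xi\ll T^\eps\min(T^{56/19}/\Xi,\,T^3\Xi).
\]
The sum over dyadic $\Xi$ is $\ll T^{3-1/38+\eps}$.

For $|\xi|\le T^{-1/2}$, \eqref{eq:S} and the trivial bound give $\Phi(\xi)\ll T^\eps\min(T^2,T/|\xi|)$. Partial integration gives $\hat g(\xi)=2\pi i\xi\,\hat e(\xi)+O(T^{2/3+\eps})$, where $e=E_2\mathbf 1_{[T,5T]}$. This range therefore contributes $\ll T^{1/2+\eps}\|e\|_2^2+T^{7/3+\eps}\ll T^{5/2+\eps}$.
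\end{proof}

\section{Moments of moments}\label{sec:mom}
For $H<T^{2/3}$ the bound \eqref{eq:Iw} no longer controls $\EE F(t_j)^2$. We truncate $F$ instead, and bound the discarded part by moments of moments. Put
\[
J(t)=\frac1H\int_{t-2H}^{t+2H}F,
\]
so that $\int_T^{2T}J^q=4^q\mM_{q,2}(T;2H)$.

\subsection{Upper bounds}
Ivi\'c \cite{Iv2} proved that $\mM_{q,2}(T;c)\ll T^{1+\eps}$ for $q=3$, $c\ge T^{1/7+\eps}$ and for $q=4$, $c\ge T^{1/5+\eps}$. Heath-Brown's argument for the twelfth moment \cite{HB} gives a wider range, as follows.

\begin{lem}\label{lem:mom}
Let $q\ge3$ be real, and put
\[
\theta(q)=\max\Big(\frac{q-2}{4(q-1)},\ \frac{q-2}{3q}\Big).
\]
If $T^{\theta(q)}\ll H\ll T^{2/3}$, then $\int_T^{2T}J^q\ll T^{1+\eps}$.
\end{lem}

\begin{proof}
By \eqref{eq:third} we may assume $H\le T^{1/3}$, and then $J\ll T^{1/3+\eps}/H$. For $U\ge T^\eps$ let $M(U)$ be the measure of $\{t\in[T,2T]:J(t)\ge U\}$. We use Theorem \ref{thm:HB} with $G=2H$.

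The first derivative test gives $\int_T^{2T}|S_K(x,t)|^2dt\ll T^{1+\eps}K$. Since $K\le T^{1+\eps}H^{-2}$, it follows that
\begin{equation}\label{eq:M1}
M(U)\ll T^{1+\eps}H^{-1}U^{-2}.
\end{equation}

For a second bound, take a maximal $H$-spaced set of points with $J\ge U$. At the cost of a factor $L$, we may assume that the same $K$ gives the largest term at each point. Suppose that $R$ of the points, say $\tau_1,\dots,\tau_R$, lie in an interval of length $T_0$. Then for some $x$,
\[
\sum_i|S_K(x,\tau_i)|\gg RU(TK)^{1/4}/L .
\]
For $n\asymp K$, the function $f(t,n)-f(t',n)$ has first and second derivatives in $n$ of sizes $|t-t'|(KT)^{-1/2}$ and $|t-t'|K^{-3/2}T^{-1/2}$. By the first and second derivative tests, its exponential sum is
\[
\ll(KT)^{1/2}|t-t'|^{-1}+|t-t'|^{1/2}(K/T)^{1/4}.
\]
The Hal\'asz--Montgomery inequality, together with $K\ll T^\eps(KT)^{1/2}/H$, now gives
\[
R^2U^2(TK)^{1/2}\ll T^\eps K\big(R(KT)^{1/2}H^{-1}+R^2T_0^{1/2}(K/T)^{1/4}\big).
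\]
With $T_0=T^{-3\eps}U^4(T/K)^{3/2}$ the last term can be absorbed, so $R\ll T^\eps KH^{-1}U^{-2}$. Multiplying by $H(1+T/T_0)$, we obtain
\begin{equation}\label{eq:M2}
M(U)\ll T^{1+\eps}\big(H^{-2}U^{-2}+TH^{-5}U^{-6}\big).
\end{equation}

By \eqref{eq:M1} and \eqref{eq:M2},
\[
\frac{U^qM(U)}{T^{1+\eps}}\ll\frac{U^{q-2}}{H^2}+\min\Big(\frac{U^{q-2}}H,\ \frac{TU^{q-6}}{H^5}\Big).
\]
Recall that $U\ll T^{1/3+\eps}/H$. The first term is $O(T^\eps)$ because $H\gg T^{(q-2)/3q}$. If $q\le6$, the minimum is largest at $U=T^{1/4}/H$, where it equals $T^{(q-2)/4}H^{1-q}\ll1$. If $q>6$, it is $\ll T^{(q-3)/3+\eps}H^{1-q}\ll T^\eps$, since $(q-3)/(q-1)\le(q-2)/q$. Summing over dyadic $U$ completes the proof.
\end{proof}

\subsection{Small boxes}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Theorem \ref{thm:A} we may assume $H\le T^{2/3}$. Since $\theta(k)=\theta_k$, we can choose $q>k$ with $\theta(q)\le\theta$. Lemma \ref{lem:mom} then gives
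\begin{equation}\label{eq:hyp}
\|J\|_q^q\ll T^{1+\eps},
\end{equation}
where norms of $J$ and $J^\sharp$ below are taken on $[T/2,(C+2)T]$. On the Lindel\"of hypothesis, \eqref{eq:hyp} holds for every $H$ and $q$. From now on we use only \eqref{eq:hyp} and the fact that $\theta>0$.

Take $Y=H$ in \eqref{eq:split}. By Proposition \ref{prop:OD}, \eqref{eq:Q01}, Lemma \ref{lem:osc} and Proposition \ref{prop:diag}(i), the last two terms contribute $O(T^{1-\eta})$.

For the first sum put $V=H^{1/(4k)}$ and $F^\sharp=F\mathbf 1_{F>V}$. Let $w_j^\flat$ be $w_j$ with $F(t_i)$ replaced by $(F-F^\sharp)(t_i)$ for $1<i<j$. Then $\EE\|w_j^\flat\|_2^2\ll T^{1+\eps}V^{2k}$. So Proposition \ref{prop:tail}(i) gives
\[
\EE\Big|\int w_j^\flat(t)G_Y(t_j)\,dt\Big|\ll T^{1+\eps}H^{-1/4}.
\]

By \eqref{eq:FY}, the part involving $w_j-w_j^\flat$ has mean absolute value
\[
\ll T^\eps\sum_{1<i<j}\int_T^{2T}F(t)\,\EE F^\sharp(t_i)\prod_{l\ne1,i}\big(1+\EE F(t_l)\big)\,dt .
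\]
Define $J^\sharp$ from $F^\sharp$ as $J$ was defined from $F$. For $t-H\le x\le t$ we have $\EE F(t_l)\le J(x+D_l)$, and likewise for $F^\sharp$. Average over such $x$ and then integrate over $t$. By H\"older's inequality, each integral is at most
\[
\int_{T/2}^{2T}J(x)\,J^\sharp(x+D_i)\prod_{l\ne1,i}\big(1+J(x+D_l)\big)\,dx\le\|1+J\|_k^{k-1}\,\|J^\sharp\|_k .
\]

As $F^\sharp\le F^2/V$, the fourth moment gives $\|J^\sharp\|_1\ll T^{1+\eps}/V$. Define $\vartheta>0$ by $1/k=\vartheta+(1-\vartheta)/q$. Then \eqref{eq:hyp} gives
\[
\|J^\sharp\|_k\le\|J^\sharp\|_1^\vartheta\,\|J\|_q^{1-\vartheta}\ll T^{1/k+\eps}V^{-\vartheta},\qquad\|1+J\|_k\ll T^{1/k+\eps}.
\]
This part is therefore $\ll T^{1+\eps}V^{-\vartheta}$, and the theorem follows.
\end{proof}

\end{document}
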